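\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand\cc{\mathbf{C}}
\newcommand\rr{\mathbf{R}}
\newcommand\qq{\mathbf{Q}}
\newcommand\zz{\mathbf{Z}}
\newcommand\sD{\mathcal{D}}
\newcommand\sH{\mathcal{H}}
\newcommand\sM{\mathcal{M}}
\newcommand\sO{\mathcal{O}}
\newcommand\sR{\mathcal{R}}
\newcommand\sT{\mathcal{T}}
\newcommand\sU{\mathcal{U}}
\newcommand\sV{\mathcal{V}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\EF{E_{\mathrm{F}}}
\newcommand\ii{\mathrm{i}}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\td}{trdeg}

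\title{Entanglement of formation has no closed form beyond two qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Wootters' formula for two qubits has no analog in any larger bipartite system. On an open set of states, the entanglement of formation cannot be expressed through algebraic functions, solutions of linear differential equations, and arbitrary holomorphic functions of five variables. The same holds for the quantum discord, already for two qubits. Both proofs rest on Ax's theorem on the exponential function.
\end{abstract}
\maketitle

\section{Introduction}
Let $\rho$ be a state on $\cc^m\otimes\cc^n$, that is, a positive semidefinite matrix of trace one. Its \textbf{entanglement of formation} \cite{bdsw} is
$$\EF(\rho)=\min\sum_i p_i\,S(\Tr_2\psi_i\psi_i^*).$$
The minimum is over all convex decompositions $\rho=\sum p_i\psi_i\psi_i^*$ with unit vectors $\psi_i$, the map $\Tr_2$ is the partial trace over the second factor, and $S(X)=-\Tr X\log X$.

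To ask whether $\EF$ is given by a formula, we fix a class of formulas. For a connected open set $U\subset\rr^N$, let $\sM(U)$ be the fraction field of the ring of complex-valued real-analytic functions on $U$. A function has a \textbf{closed form of width $k$} on $U$ if it lies in the last field of a chain
$$\cc(x_1,\dots,x_N)=K_0\subset K_1\subset\dots\subset K_q\subset\sM(U),$$
where $K_{i+1}$ is generated over $K_i$ by a function $y$ and all its partial derivatives, and $y$ is
\begin{enumerate}
\item algebraic over $K_i$; or
\item an entry of a solution of a system $\partial_jY=A_jY$, $1\le j\le N$, with matrices $A_j$ over $K_i$; or
\item equal to $\varphi(g_1,\dots,g_k)$, with $g_1,\dots,g_k\in K_i$ analytic and $\varphi$ any holomorphic function.
\end{enumerate}
Width $0$ covers all elementary and Liouvillian expressions. Width $1$ adds every special function of one variable, such as the Lambert function or the inverse of the binary entropy. Superpositions combining (1) and (3) go back to Hilbert and Ostrowski \cite{ost}. A function has a closed form \textbf{nowhere} on an open set if it has one on no nonempty connected open subset. This rules out piecewise formulas as well.

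When $m=n=2$, Wootters \cite{wo} found a piecewise elementary formula for $\EF$. In higher dimensions, formulas are known for symmetric families, such as isotropic states \cite{tv} and Werner states \cite{vw}. For states of rank two, Osborne \cite{osb} solved the analogous problem with a quadratic function in place of $S$. Huang \cite{hu} proved that computing $\EF$ is NP-hard as the dimensions grow, which does not exclude a formula in any fixed dimension. In particular, the qubit--qutrit case $(m,n)=(2,3)$ remained open. Among negative results for other quantities, Blakaj and Wolf \cite{blw} showed that level sets of the entropy are in general not semialgebraic. Closest to this article is the recent preprint \cite{ree}, which excludes Liouvillian formulas for the relative entropy of entanglement of two qubits. See also \cite{st} for Stiefel geodesics.

Our first result says that two qubits are the only case with a formula.

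\begin{theorem}\label{main1}
Let $m\ge2$, $n\ge3$ and $d=\min(\lfloor m/2\rfloor,\lfloor n/3\rfloor)$. There is a nonempty open set of positive definite states on $\cc^m\otimes\cc^n$ on which $\EF$ is analytic and nowhere has a closed form of width less than $8d-2$.
\end{theorem}

Since $\EF$ is symmetric in the two factors, this covers all $m,n\ge2$ other than $m=n=2$. For a qubit and a qutrit, even arbitrary functions of five variables do not suffice. As $d$ is unbounded, no finite list of special functions gives $\EF$ in all dimensions. Corollary \ref{cost} gives the same lower bound for the entanglement cost on a family of states of rank two.

The open set in the theorem is not explicit, and our method does not answer the following.

\begin{question}
Does $\EF$ have a closed form of width $0$ on some nonempty open set of entangled qubit--qutrit states?
\end{question}

Our second result concerns the \textbf{quantum discord} \cite{oz,hv}
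$$\mathrm{Disc}(\rho)=S(\Tr_1\rho)-S(\rho)+S_{\min}(\rho),\qquad S_{\min}(\rho)=\min\sum_i h\big(\Tr_2(\rho\,(1\otimes Q_i))\big).$$
Here $h(X)=\Tr X\cdot S(X/\Tr X)$ and $h(0)=0$. The minimum is taken either over all positive semidefinite $Q_i$ with $\sum Q_i=1$, or only over the projections onto the vectors of an orthonormal basis.

\begin{theorem}\label{main2}
Let $m,n\ge2$ and $d=\lfloor m/2\rfloor$. For either definition, there is a nonempty open set of positive definite states on $\cc^m\otimes\cc^n$ on which the discord is analytic and nowhere has a closed form of width less than $8d-2$.
\end{theorem}

For two qubits with maximally mixed marginals, a formula was given by Luo \cite{luo}. Girolami and Adesso \cite{ga} asserted that there is none for general two-qubit states, because the optimal measurement is determined by transcendental equations. This is not a proof, since the optimal decompositions in Wootters' theorem satisfy equations of the same kind. Theorem \ref{main2} proves their assertion.

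The obstruction behind both theorems is that a function and its exponential can be produced by the same step only in a trivial way. Its simplest form is as follows.

\begin{prop}\label{main0}
Let $F\subset\sM(U)$ be a subfield containing $\cc(x)$ and closed under partial derivatives. Let $\sD$ be a set of vector fields with coefficients in $F$, and let $V\subset\sM(U)$ be a finite-dimensional $F$-subspace stable under $\sD$. If an analytic function $z$ and its exponential $e^z$ are both algebraic over $F(V)$, then $Dz$ is algebraic over $F$ for all $D\in\sD$.
\end{prop}

For ordinary differential equations, statements of this type are due to Singer \cite{si}. We derive ours from Ax's theorem \cite{ax} and Lie's idea of a superposition rule. The use of logarithmic differentials to prove unsolvability goes back to Rosenlicht \cite{ro1}.

Section 2 proves a stronger form of Proposition \ref{main0}. Section 3 shows that the obstruction survives limits. This is needed because we control optimal decompositions only for states of rank two, and a formula valid for positive definite states need not make sense there. Section 4 treats a family of states of rank two and deduces both theorems.

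\section{Exponentials in towers of differential fields}
A \textbf{$\Delta$-field} is a field containing $\cc$, with commuting $\cc$-linear derivations $\partial_1,\dots,\partial_N$. We write $F^a$ for the algebraic closure of $F$, and $F\langle y\rangle$ for the $\Delta$-field generated over $F$ by $y$. Let $\sT_F\cong F^N$ be the space of formal combinations $\sum a_i\partial_i$ with $a_i\in F$. They act on every $\Delta$-field containing $F$.

Put $K=\cc(x)^a$. An \textbf{ambient field} is an algebraically closed $\Delta$-field $\sU\supset K$ whose field of constants is $\cc$, for example $\sM(U)^a$. In $\sU$, the notation $w=e^z$ means that $w\ne0$ and $\partial_iw=w\,\partial_iz$ for all $i$.

If $\sD$ is a set of derivations of a field $\sV$, we denote their common kernel by $\sV^\sD$. Taking the reduced echelon basis gives the following standard fact.
\begin{equation}\label{const}
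\text{A $\sD$-stable subspace of $\sV^r$ has a basis with entries in $\sV^\sD$.}
\end{equation}

\begin{defn}
Let $F\subset F'$ be algebraically closed $\Delta$-fields, and let $\sD\subset\sT_F$ be an $F$-subspace. An element $y\in F'$ is \textbf{$\sD$-finite} if it lies in a finite-dimensional $\sD$-stable $F$-subspace of $F'$. It is \textbf{$\sD$-bounded} if there is an $M$ such that, for any $\Delta$-embeddings $\iota_1,\dots,\iota_M$ of $F'$ over $F$ into a $\Delta$-field $\sV\supset F$, the elements $\iota_1y,\dots,\iota_My$ are algebraically dependent over $\sV^\sD$.

The extension is \textbf{$k$-linear} if, for some $\sD$ of codimension at most $k$, the field $F'$ is algebraic over the field generated by the $\sD$-finite elements. It is \textbf{$k$-tame} if, for some such $\sD$, all elements of $F'$ are $\sD$-bounded. A $k$-linear or $k$-tame \textbf{tower} is a finite chain of such extensions starting at $K$.
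\end{defn}

If $V$ is $\sD$-stable, then so is the span of $V$ and the $\partial_jV$, because $[\partial_j,D]\in\sT_F$. Hence $F\subset F\langle y\rangle^a$ is $k$-linear whenever $y$ is $\sD$-finite and $\sD$ has codimension at most $k$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A function with a closed form of width $k$ on $U$ lies in a $k$-linear tower in $\sM(U)^a$.
\item A $k$-linear extension is $k$-tame, with the same $\sD$.
\item To prove that $y$ is $\sD$-bounded, it suffices to verify the dependence for one family $\iota_1,\dots,\iota_M$ whose images are linearly disjoint over $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use the fields $F=K_i^a$. For a linear system, take $\sD=\sT_F$. For $y=\varphi(g_1,\dots,g_k)$, take the annihilator of $g_1,\dots,g_k$, which kills $y$.

(2) An element is $\sD$-bounded exactly when the transcendence degree over $\sV^\sD$ of any family of its conjugates is uniformly bounded. So the $\sD$-bounded elements form an algebraically closed subfield containing $F$. Let $Y$ be a basis of a $\sD$-stable space of dimension $r$. All the $\iota_\alpha Y$ solve the same system $DY=A_DY$, $D\in\sD$. The linear relations among solutions form a $\sD$-stable space, so by (\ref{const}) the solutions have dimension at most $r$ over $\sV^\sD$. Hence the transcendence degree of all their entries is at most $r^2$.

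(3) By (\ref{const}), the entries of a vector $u\in\sV^r$ are linearly dependent over $\sV^\sD$ if and only if the vectors $D_1\cdots D_lu$, for $l\geq0$ and $D_i\in\sD$, do not span $\sV^r$. Apply this to the vector of all monomials up to a given degree in the $\iota_\alpha y$. Algebraic dependence in that degree becomes the vanishing of certain determinants, which are images of fixed elements of $F'\otimes_F\dots\otimes_FF'$. If they vanish under an injective homomorphism, they vanish under all.
\end{proof}

We use Ax's theorem \cite[Theorem 3]{ax} in the following form. Let $\sD$ be a set of derivations of a field $\sV$ of characteristic zero. Suppose that $w_j\neq0$ and $Dw_j=w_jDz_j$ for $1\le j\le r$ and all $D\in\sD$. If the $z_j$ are $\qq$-linearly independent modulo $\sV^\sD$, then $\sV^\sD(z,w)$ has transcendence degree at least $r$ over $\sV^\sD$.

\begin{prop}\label{key}
Let $F\subset F'$ be algebraically closed $\Delta$-subfields of an ambient field $\sU$, and suppose that all elements of $F'$ are $\sD$-bounded. Let $z\in\sU^r$ and $w_j=e^{z_j}\in F'$. If $c\in\cc^r$ and $c\cdot z\in F'$, then $c$ lies in the complex span of
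$$\Lambda=\{\nu\in\zz^r\mid D(\nu\cdot z)\in F\text{ for all }D\in\sD\}.$$
\end{prop}
\begin{proof}
The lattice $\Lambda$ is saturated. After a change of basis we may assume that $\Lambda=0\oplus\zz^{r-a}$. If the conclusion fails, we may also assume that $a\ge1$ and $c_1\ne0$. Let $\sV$ be the fraction field of the tensor product over $F$ of $M$ copies of $\sU$, with embeddings $\iota_\alpha$.

The $aM$ elements $\iota_\alpha z_j$, $j\le a$, are $\qq$-linearly independent modulo $\sV^\sD$. Indeed, if $\sum_\alpha\iota_\alpha(\nu_\alpha\cdot z)\in\sV^\sD$, then $\sum_\alpha\iota_\alpha D(\nu_\alpha\cdot z)=0$ for all $D\in\sD$. By linear disjointness each summand lies in $F$, so $\nu_\alpha\in\Lambda$. By Ax's theorem, the $\iota_\alpha z_j$ and $\iota_\alpha w_j$ have transcendence degree at least $aM$ over $\sV^\sD$.

On the other hand, the conjugates of $c\cdot z$ and of the $w_j$ have transcendence degree bounded independently of $M$. The same holds for the conjugates of $z_j$ with $j>a$, since $\iota_\alpha z_j-\iota_1z_j\in\sV^\sD$. Each $\iota_\alpha z_1$ is a $\cc$-linear combination of these elements and of $\iota_\alpha z_2,\dots,\iota_\alpha z_a$. So the transcendence degree is at most $(a-1)M+O(1)$. For large $M$ this is a contradiction.
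\end{proof}

\begin{proof}[Proof of Proposition \ref{main0}]
Apply Lemma \ref{basic}(2) to $F^a\subset F\langle V\rangle^a$ and the span of $\sD$, and then Proposition \ref{key} with $r=1$.
\end{proof}

Now fix $z\in\sU^r$ and $w_j=e^{z_j}$. For an algebraically closed $\Delta$-subfield $F\subset\sU$, put $\omega_j=\dd z_j-\dd w_j/w_j\in\Omega_{\sU/F}$, and
$$\Lambda(F)=\{\nu\in\zz^r\mid w^\nu\in F\},\qquad R(F)=\Big\{c\in\cc^r\;\Big|\;\sum c_j\omega_j=0\Big\}.$$
The next lemma is due to Ax and Rosenlicht, see \cite[Propositions 4 and 6]{ro2}.

\begin{lemma}\label{forms}
The $\sU$-span of the $\omega_j$ has dimension $r-\dim R(F)$. Moreover, $c\in R(F)$ if and only if $c\cdot z\in F$ and $c\in\Lambda(F)\otimes\cc$.
\end{lemma}

A formula may involve auxiliary functions that have nothing to do with the function it represents. For solutions of exponential equations, these can be removed.

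\begin{prop}\label{internal}
Suppose that $E=K(z,w)^a$ is a $\Delta$-subfield of $\sU$ and that the $\omega_j$ span $\Omega_{E/K}$. If $f\in E$ lies in a $k$-linear tower in $\sU$, then it lies in a $k$-linear tower contained in $E$.
\end{prop}
\begin{proof}
By Lemma \ref{forms}, $\td(EF/F)=r-\dim R(F)$ for every algebraically closed $\Delta$-subfield $F\supset K$. Among the last fields of $k$-linear towers in $E$, choose $L$ of maximal transcendence degree. Suppose that $f\notin L$.

Replace each field $F$ of the given tower by $(LF)^a$. The steps remain $k$-linear. The number $\td(EF/F)$ starts at $\td(E/L)$ and ends lower, because the last field contains $f$. Let $F\subset F'$ be the first step at which it drops, and let $\sD$ be the subspace belonging to this step. Then $E$ and $F$ are algebraically independent over $L$, hence linearly disjoint over $L$. Also, there is some $c\in R(F')\setminus R(F)$.

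Apply Proposition \ref{key} to the elements $\nu\cdot z$, where $\nu$ runs through a basis of $\Lambda(F')$. This is allowed by Lemmas \ref{basic}(2) and \ref{forms}. We find that $c$ is a linear combination of vectors $\nu\in\zz^r$ with $\sD(\nu\cdot z)\subset F$. Fix such a $\nu$. By linear disjointness, the space $\{D\in\sT_F\mid D(\nu\cdot z)\in F\}$ is spanned by
$$\sD'=\{D\in\sT_L\mid D(\nu\cdot z)\in L\}.$$
So $\sD'$ has codimension at most $k$. Both $\nu\cdot z$ and $w^\nu$ are $\sD'$-finite over $L$, and by maximality they lie in $L$. Thus $\nu\in R(F)$. It follows that $c\in R(F)$, a contradiction.
\end{proof}

\section{Limits of closed forms}
In this section we show that a limit of a function with a closed form lies in a tame tower. \textbf{Definable} means definable with parameters in the real exponential field. This structure is o-minimal \cite{wi} and has analytic cell decomposition \cite{dm}.

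We also need a consequence of Wilkie's theorem, see \cite[Section 4]{jw}. Up to a set with empty interior, the domain of a definable function $g(x)$ is a finite union of open cells with the following property. On each cell there are definable analytic functions $z_1=g,z_2,\dots,z_r$ and real polynomials $P_1,\dots,P_r$ such that $z(x)$ is a solution of
\begin{equation}\label{khov}
P_i(x,z,e^z)=0,\qquad 1\le i\le r,
\end{equation}
at which the Jacobian with respect to $z$ is invertible.

Let $B\subset\rr^N$ be an open box. Its definable subsets with empty interior form a proper ideal, so we can fix an ultrafilter $\fp$ of definable subsets of $B$ containing none of them. The germs along $\fp$ of definable functions form a real closed field $\sR$. The $\partial_i$ act on it, with constants $\rr$. Hence $\sU_\fp=\sR[\ii]$ is an ambient field.

\begin{theorem}\label{limit}
Let $g\colon B\times(0,1)\to\rr$ be definable, and suppose that $f(x)=\lim_{s\to0}g(x,s)$ is finite for all $x$. Then $g$ is analytic on a nonempty open set $W$ with the following property. If $g$ has a closed form of width $k$ on some nonempty connected open subset of $W$, then $f$ lies in a $k$-tame tower in $\sU_\fp$.
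\end{theorem}

The limit will be the residue map of a valuation. We denote residue fields by a tilde.

\begin{lemma}\label{residue}
Let $L$ be an algebraically closed $\Delta$-field. Let $\sO\supset\cc$ be a valuation ring of $L$ of finite rank whose maximal ideal $\fm$ is stable under the $\partial_i$. Then the $\partial_i$ act on $\tilde L$. If $F\subset F'$ is a $k$-tame extension inside $L$, then $\tilde F\subset\tilde F'$ is $k$-tame.
\end{lemma}
\begin{proof}
We may assume that $\sO\ne L$. Let $\sO_1\supset\sO$ be the valuation ring of rank one, with maximal ideal $\fm_1\subset\fm$ and absolute value $|\cdot|$. We claim that
\begin{equation}\label{mono}
|\partial_iy|\le|y|\qquad\text{for all }y\in L.
\end{equation}
The argument is standard, cf.\ \cite[Section 6.1]{adh}. If $|y|<1$, write $y=u^l$. Then $u\in\fm$, so $|\partial_iu|\le1$ and $|\partial_iy|\le|y|^{1-1/l}$. Letting $l\to\infty$ gives (\ref{mono}) for $y$. Every element is a quotient of two such $y$, which proves the claim. Thus $\sO_1/\fm_1$ is a $\Delta$-field, and its valuation ring $\sO/\fm_1$ satisfies the hypotheses and has smaller rank. By induction, it suffices to treat $\sO=\sO_1$.

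The derivations extend to the completions $\hat F\subset\hat F'$. Consider the tensor product over $\hat F$ of $M$ copies of $\hat F'$, with the tensor norm. Since $\hat F$ is complete and algebraically closed, this norm is multiplicative, by a theorem of Poineau \cite{po}; see also \cite{by}. So the fraction field $\sV$ is a valued $\Delta$-field. By the Leibniz rule it satisfies (\ref{mono}). Elements with linearly independent residues are orthonormal, and tensor products of orthonormal families are orthonormal. Therefore the $M$ copies of $\tilde F'$ in $\tilde\sV$ are linearly disjoint over $\tilde F$.

Let $\sD$ be the subspace belonging to $F\subset F'$. Using a maximal minor of largest absolute value, choose a basis of $\sD$ whose coefficient matrix has entries in $\sO$ and contains an identity block of full size. Its reduction spans a subspace $\tilde\sD\subset\sT_{\tilde F}$ of the same codimension.

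Let $y\in F'\cap\sO$. For large $M$, the conjugates of $y$ in $\sV$ satisfy a nonzero polynomial over $\sV^\sD$. Divide it by a coefficient of largest absolute value and reduce. This gives a nontrivial relation among the conjugates of $\tilde y$, with coefficients killed by $\tilde\sD$. By Lemma \ref{basic}(3), $\tilde y$ is $\tilde\sD$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Consider the sets $\{(x,s)\mid x\in X,\ 0<s<\epsilon(x)\}$, where $X\in\fp$ and $\epsilon\colon X\to(0,1]$ is definable. By o-minimality they generate an ultrafilter of definable sets, and each member of it contains an open cell of this form. Let $\sH$ be the real closed field of germs of definable functions along this ultrafilter. The germs with a finite limit as $s\to0$ form a valuation ring of $\sH[\ii]$. Its residue field is $\sU_\fp$, and the residue of $g$ is $f$.

The maximal ideal is stable under $\partial_i=\partial/\partial x_i$. Otherwise some $u\in\sH$ tends to zero while $|\partial_iu|\ge\eta(x)>0$ on a cell as above, and we may assume that $\eta$ and $\epsilon$ are continuous. On a compact segment in the $x_i$-direction, $|\partial_iu|$ then has a positive lower bound valid for all small $s$. By the mean value theorem, $u$ cannot tend to zero at both endpoints. It also follows that the residue map commutes with the $\partial_i$.

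Let $W$ be an open cell in the ultrafilter on which $g$ is given by a system (\ref{khov}) in the variables $(x,s)$. Put $w=e^z$ and $E=\cc(x,s,z,w)^a$. By the identity theorem, we may regard $E$ as a subfield of $\sH[\ii]$, or of $\sM(U)^a$ for any nonempty connected open $U\subset W$. Implicit differentiation shows that $E$ is closed under all partial derivatives. Taking differentials of (\ref{khov}) over $\cc(x,s)^a$ and inverting the Jacobian shows that each $\dd z_j$ is a combination of the forms $\omega_l$. So these forms span the module of differentials.

Suppose that $g$ has a closed form of width $k$ on $U$. By Lemma \ref{basic}(1) and Proposition \ref{internal}, there is a $k$-linear tower
$$\cc(x,s)^a=L_0\subset\dots\subset L_q\subset E\subset\sH[\ii],\qquad g\in L_q.$$
Now forget $\partial/\partial s$. Each step remains $k$-linear, since we can intersect its $\sD$ with the span of $\partial_1,\dots,\partial_N$. So each step is $k$-tame. The valuation has finite rank on $E$, because $E$ has finite transcendence degree over $\cc$. By Lemma \ref{residue}, the fields $K=\tilde L_0\subset\dots\subset\tilde L_q$ form a $k$-tame tower, and $f\in\tilde L_q$.
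\end{proof}

\section{Entanglement of formation and discord}
In this section we prove Theorems \ref{main1} and \ref{main2}. Fix $d\ge1$. For $1\le b\le d$ and $1\le j\le3$, take vectors $a_{bj}\in\cc^2$ and $v_{bj}\in\rr^2$. Let $x$ be the list of their real coordinates. We allow $x$ to contain further coordinates, which play no role until the final proofs. Regard $a_{bj}$ as lying in the $b$-th summand of $\cc^{2d}=(\cc^2)^d$, and let $e_{bj}$ be the standard basis of $\cc^{3d}$. Put
$$\Psi_x=Z^{-1/2}\sum_{b,j}a_{bj}\otimes e_{bj}\otimes v_{bj}\in\cc^{2d}\otimes\cc^{3d}\otimes\cc^2,\qquad Z=\sum_{b,j}|a_{bj}|^2|v_{bj}|^2.$$
The states $\rho_x=\Tr_3\Psi_x\Psi_x^*$ and $\sigma_x=\Tr_2\Psi_x\Psi_x^*$ are rational functions of $x$. For general $x$, the rank of $\rho_x$ is two. Define
$$A(t)=Z^{-1}\sum_{b,j}\big\langle v_{bj},(\cos\tfrac t2,\sin\tfrac t2)\big\rangle^2a_{bj}a_{bj}^*=A_0+A_1\cos t+A_2\sin t.$$

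We first recall the duality of Koashi and Winter \cite{kw} in this case. For a unit vector $u\in\cc^2$, let $\psi_u=(1\otimes1\otimes u^*)\Psi_x$. The decompositions of $\rho_x$ into pure states are the sums $\sum m_i\psi_{u_i}\psi_{u_i}^*$ with $m_i\geq0$ and $\sum m_iu_iu_i^*=1$. The same data describe the measurements of rank one on the qubit of $\sigma_x$. Moreover,
$$\Tr_2\psi_u\psi_u^*=\Tr_2\big(\sigma_x(1\otimes uu^*)\big)=A_0+n_1A_1+n_2A_2,$$
where $(n_1,n_2)=(|u_1|^2-|u_2|^2,\,2\operatorname{Re}u_1\bar u_2)$ is a point of the unit disc. The function $h$ is concave and homogeneous. So the sums to be minimized do not increase if we refine a measurement to rank one, or if we split a point of the disc into two points of the circle. Hence, for the first definition of discord, both $\EF(\rho_x)$ and $S_{\min}(\sigma_x)$ are equal to
\begin{equation}\label{roof}
f(x)=\min\Big\{\sum m_ih(A(t_i))\;\Big|\;m_i\ge0,\ \sum m_i=2,\ \sum m_ie^{\ii t_i}=0\Big\}.
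\end{equation}
The sums with two terms are $\Phi(x,t)=h(A(t))+h(A(t+\pi))$. They come from orthonormal bases. So wherever $f=\min_t\Phi$, the second definition also gives $S_{\min}(\sigma_x)=f(x)$. These equalities persist when the two tensor factors are embedded in larger spaces.

The matrix $A(t)$ is block diagonal with $d$ blocks of size two. Let $p_b(t)$ and $q_b(t)$ be the trace and determinant of the $b$-th block. They are trigonometric polynomials of degrees at most one and two, and the constant terms of the $p_b$ add up to $1/2$. So $\Pi(x)=(p_b,q_b)_{b\le d}$ is a rational map to an affine space of dimension $8d-1$.

\begin{lemma}\label{dominant}
The map $\Pi$ is dominant.
\end{lemma}
\begin{proof}
It suffices to treat one block, without the factor $Z^{-1}$. As binary forms in $X=\cos\frac t2$ and $Y=\sin\frac t2$, we have
$$p=\sum_j r_jl_j^2,\qquad q=\sum_{i<j}s_{ij}l_i^2l_j^2.$$
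Here the $l_j$ are arbitrary linear forms, $r_j=|a_j|^2$ and $s_{ij}=|\det(a_i,a_j)|^2$. The pairs $(r,s)$ fill a set with nonempty interior in $\rr^6$, since the three sides of a triangle on the Bloch sphere vary independently. So it is enough to find one point at which the polynomial map $(r,s,l)\mapsto(p,q)$ is a submersion. Take $l=(X,Y,X+Y)$, $r=0$, $s_{12}=1$ and $s_{13}=s_{23}=0$. Varying $r$ gives all quadratic forms. Varying $s$, $l_1$ and $l_2$ gives $X^2Y^2$, $X^2(X+Y)^2$, $Y^2(X+Y)^2$, $XY^3$ and $X^3Y$, which span the quartics.
\end{proof}

We call $x$ \textbf{general} if $\Pi$ is a submersion at $x$ and, for each $b$, the $v_{bj}$ are pairwise independent and the $a_{bj}a_{bj}^*$ are linearly independent together with the identity of the block. Then each block of $A(t)$ has two distinct positive eigenvalues for every real $t$.

Number the blocks of $A(t+\pi)$ by $d+1,\dots,2d$, so that $p_{b+d}(t)=p_b(t+\pi)$ and $q_{b+d}(t)=q_b(t+\pi)$. The $4d$ eigenvalues are
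$$\lambda_{b,\pm}=\tfrac12\big(p_b\pm\sqrt{\delta_b}\big),\qquad\delta_b=p_b^2-4q_b,\qquad1\le b\le2d,$$
and their sum is $1$. Let $P=\Tr A(t)$. Put $\mu_{b,\pm}=\lambda_{b,\pm}/P$ for $b\le d$, and $\mu_{b,\pm}=\lambda_{b,\pm}/(1-P)$ for $b>d$. Let $\ell$ be the vector of their logarithms, and let a prime denote $\partial/\partial t$. Since each of the two groups of $\mu$'s has sum $1$,
\begin{equation}\label{phi}
\Phi=-\lambda\cdot\ell,\qquad\Phi'=-\lambda'\cdot\ell.
\end{equation}

Regard $p_b$ and $q_b$ as Laurent polynomials in $\zeta=e^{\ii t}$ over $K$. The following properties hold at a general point of the target of $\Pi$, and hence over $K$ by Lemma \ref{dominant}.
\begin{enumerate}
\item[(a)] Each $\delta_b$ has four simple zeros, and no two of the $\delta_b$ have a common zero.
\item[(b)] Each $q_b$ has a zero at which $p_b$, $P$, $1-P$ and the other $q_{b'}$ do not vanish.
\item[(c)] The coefficients of $\zeta^{\pm1}$ in $p_1$ are nonzero, and $p_1'$ and $q_1'$ have no common zero.
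\end{enumerate}
Let $F\supset K$ be algebraically closed, with $\zeta$ transcendental over $F$. By (a), for each $b$ there is an automorphism of $F(\zeta,\lambda)$ over $F(\zeta)$ that exchanges $\lambda_{b,+}$ and $\lambda_{b,-}$ and fixes the other eigenvalues. We call it the $b$-th \textbf{flip}. By (b), each $\mu_{b,\pm}$ vanishes at some place at which all the other $\mu$'s are units. Therefore
\begin{equation}\label{mult}
\mu^\nu\notin F\qquad\text{for all nonzero }\nu\in\zz^{4d}.
\end{equation}

\begin{lemma}\label{chord}
There are an open box $B$ of general parameters and an analytic function $\tau\colon B\to\rr$, with $e^{\ii\tau}$ definable, such that $f(x)=\Phi(x,\tau(x))$ and $\Phi'(x,\tau(x))=0$.
\end{lemma}
\begin{proof}
Let $\gamma\in GL_2(\rr)$ act on all the $v_{bj}$, and fix a general $x$. The states $\rho_{\gamma x}$ fill the interior of an ellipse, whose boundary consists of the pure states given by $\psi_u$ with $u$ real. By (\ref{roof}), $\EF$ on the interior is the convex envelope of its boundary values $g$. So each interior point lies in the convex hull of the contact set $\{l=g\}$ of some affine function $l\le g$, and $\EF=l$ on this hull.

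We claim that an open set of points has optimal decompositions with two terms. If some contact set is infinite, it contains an arc by o-minimality, and the chords of this arc cover an open set. Otherwise, the contact sets with at least three points span polygons with disjoint interiors. These form a countable definable family, which is therefore finite. Finitely many inscribed polygons do not cover the ellipse, and the interior points outside them lie on chords between two contact points. This proves the claim.

Let $X$ be the definable set on which $f=\min_t\Phi$. By the claim, the definable set $\{(\gamma,x)\mid\gamma x\in X\}$ has fibers of full dimension over all general $x$. So it has nonempty interior. The action map is open, hence $X$ has nonempty interior too. Definable choice and analytic cell decomposition now give $B$ and a minimizer $e^{\ii\tau}$.
\end{proof}

From now on, we also write $\zeta,\lambda,\lambda',\mu,\ell$ for the functions on $B$ obtained by substituting $t=\tau(x)$. They are analytic and definable. By (\ref{phi}),
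\begin{equation}\label{crit}
f=-\lambda\cdot\ell,\qquad\lambda'\cdot\ell=0.
\end{equation}
We use Lemma \ref{forms} with $z=\ell$ and $w=\mu$.

\begin{lemma}\label{transc}
The function $\zeta=e^{\ii\tau}$ is transcendental over $K$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset\rr^{4d}$ be the hyperplane of vectors with sum $1$. Let $T\subset\rr^{4d}$ be the subspace of dimension $3d$ defined by
$$y_{b,+}+y_{b,-}+y_{b+d,+}+y_{b+d,-}=0,\qquad b\le d.$$
The map $(x,t)\mapsto(\lambda,\lambda')$ is a submersion from $B\times\rr$ to $\Sigma\times T$. Indeed, the eigenvalues in each block are distinct, so we may use the values of $p_b,p_b',q_b,q_b'$ at $t$ and $t+\pi$ as coordinates on the target. For fixed $t$, interpolation shows that these can be prescribed freely, subject only to the equations of $\Sigma\times T$. Finally, $\Pi$ is a submersion on $B$. It follows that the image of the hypersurface $t=\tau(x)$ has codimension at most one in $\Sigma\times T$.

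Suppose that $\zeta\in K$. Then $\lambda$, $\lambda'$ and $\mu$ have entries in $K$. The space $\{y\in K^{4d}\mid y\cdot\ell\in K\}$ contains $\lambda'$ and is stable under the $\partial_i$. By (\ref{const}) it is spanned by vectors $c\in\cc^{4d}$. For such a $c$, the form $\dd(c\cdot\ell)-\sum c_j\dd\mu_j/\mu_j\in\Omega_{K/\cc}$ vanishes on all the $\partial_i$, so it is zero. Put $\Lambda=\Lambda(\cc)$. Lemma \ref{forms} gives $c\in\Lambda\otimes\cc$. Thus, on the hypersurface, $\lambda'\in\Lambda\otimes\rr$, and $\mu^\nu$ is constant for all $\nu\in\Lambda$.

If $\Lambda=0$, then $\lambda'=0$, which is $3d$ conditions. If $\Lambda\otimes\rr\supset T$, then all the ratios $\lambda_{b,+}/\lambda_{b,-}$ are constant, which is $2d$ conditions. In the remaining case, $\lambda'$ lies in a proper subspace of $T$, and by (\ref{mult}) $\lambda$ lies in a proper subvariety of $\Sigma$. In each case the image has codimension at least two, a contradiction.
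\end{proof}

\begin{prop}\label{ranktwo}
Let $\sU$ be an ambient field containing the $\Delta$-field generated over $\cc(x)$ by $\zeta$, $\lambda$ and $\ell$. If $f$ lies in a $k$-tame tower in $\sU$, then $k\ge8d-2$.
\end{prop}
\begin{proof}
The proof has three steps.

Step 1, the tower contains $\zeta$. Let $F$ be a field of the tower with $\zeta\notin F$, and put $G=F(\zeta,\lambda)$. Then $G$ is the function field considered before Lemma \ref{chord}. In particular, it carries the flips and the $F$-linear derivation $\partial/\partial t$. By (\ref{mult}) we have $\Lambda(F)=0$, so Lemma \ref{forms} gives $\td(G(\ell)/F)\ge4d$. Hence $\ell$ is a generic point over $G$ of the hyperplane $\lambda'\cdot\ell=0$. Consequently,
\begin{equation}\label{unique}
\text{if $y\in G^{4d}$ and $y\cdot\ell\in G$, then $y\in G\lambda'$.}
\end{equation}
The ratios $w_b=\lambda_{b,+}/\lambda_{b,-}$ have $w_b'\ne0$ by (\ref{mult}), so $\lambda\notin G\lambda'$. By (\ref{crit}), $f\notin F$. Together with Lemma \ref{transc}, this shows that the tower has a step $F\subset F'$ with $\zeta\in F'\setminus F$. We fix this step and its subspace $\sD$.

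Step 2, the ratios $w_b$ are killed by $\sD$. The space $\{y\in F'^{\,4d}\mid y\cdot\ell\in F'\}$ contains $\lambda'$ and is stable under the $\partial_i$. By (\ref{const}) it is spanned by a subspace $V\subset\cc^{4d}$. If $c\in\cc^{4d}$ annihilates $V$, then $c\cdot\lambda'=0$, and applying the $b$-th flip gives $c_{b,+}=c_{b,-}$. So $V$ contains the difference of the corresponding basis vectors. In other words, $\log w_b=\ell_{b,+}-\ell_{b,-}$ lies in $F'$, as does $w_b$. By Proposition \ref{key},
$$\kappa_b=Dw_b/w_b\in F\qquad\text{for }D\in\sD.$$
Fix $D\in\sD$. On $G$ we can write $D=D_0+\xi\,\partial/\partial t$. Here $D_0$ is the extension of $D|_F$ that kills $\zeta$, and $\xi=D\zeta/(\ii\zeta)\in\sU$. Then
$$\xi=-\frac{D_0w_b}{w_b'}+\kappa_b\frac{w_b}{w_b'}\in F\big(\zeta,\sqrt{\delta_b}\big).$$
Since there are at least two values of $b$, we get $\xi\in F(\zeta)$. The $b$-th flip inverts $w_b$. So it fixes the first term on the right and changes the sign of the second. Hence $\kappa_b=0$ for all $b$.

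Step 3, the derivation $D$ only rotates the circle. By Step 2, $D$ preserves $G$, and $D\lambda_{b,\pm}=\gamma_b\lambda_{b,\pm}$ for some $\gamma_b\in G$. Applying $D$ to $\lambda'\cdot\ell=0$ gives $D(\lambda')\cdot\ell\in G$. Since $(D\lambda)'=D(\lambda')+\xi'\lambda'$, it follows from (\ref{unique}) that $(D\lambda)'=\eta\lambda'$ for some $\eta\in G$. This says that
$$\gamma_b'+(\gamma_b-\eta)\frac{\lambda_{b,\pm}'}{\lambda_{b,\pm}}=0.$$
Subtracting the equations for the two signs gives $(\gamma_b-\eta)w_b'/w_b=0$. Thus $D\lambda=\eta\lambda$. The entries of $\lambda$ have sum $1$, so $\eta=0$. Therefore $D$ kills all $p_b$ and $q_b$, that is,
$$D_0p_b=-\xi p_b',\qquad D_0q_b=-\xi q_b'.$$
By (c), the two equations for $b=1$ show that $\xi$ has no pole at any $\zeta\ne0,\infty$, and the first shows that it has none at $0$ or $\infty$. Hence $\xi\in F$.

So the differential of $\Pi$ maps $\sD$ into the line spanned by $(p_b',q_b')_{b\le d}$. By Lemma \ref{dominant}, this differential has rank $8d-1$ on $\sT_F$. Hence $\sD$ has codimension at least $8d-2$.
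\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Embed $\cc^{2d}$ in $\cc^m$ and $\cc^{3d}$ in $\cc^n$. Let the further coordinates in $x$ be affine coordinates of a state $\theta$ on $\cc^m\otimes\cc^n$, ranging over an open box of positive definite states. Put
$$\chi(x,s)=(1-s)\rho_x+s\theta,\qquad g=\EF\circ\chi.$$
By Carath\'eodory's theorem, a bounded number of terms suffices in the definition of $\EF$, so $g$ is definable. Since $\EF$ is continuous \cite{ni}, $g(x,s)$ tends to $f(x)$ as $s\to0$. By Theorem \ref{limit} and by Proposition \ref{ranktwo} for $\sU=\sU_\fp$, there is a nonempty open set $W$ on which $g$ is analytic and nowhere has a closed form of width less than $8d-2$.

The map $\chi$ is rational, and it is a submersion for $s>0$. So $\chi(W)$ is an open set of positive definite states on which $\EF$ is analytic. Composition with $\chi$ preserves each of the three kinds of step in the definition of a closed form. Hence a closed form for $\EF$ on an open subset of $\chi(W)$ gives one of the same width for $g$ on an open subset of $W$. Its width is therefore at least $8d-2$.
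\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Embed $\cc^{2d}$ in $\cc^m$ and $\cc^2$ in $\cc^n$. For either definition, a bounded number of outcomes suffices. So $S_{\min}$ is the minimum of a continuous definable function over a fixed compact semialgebraic set, and it is continuous and definable. By Lemma \ref{chord}, $S_{\min}(\sigma_x)=f(x)$ on $B$. The preceding proof, with $\sigma_x$ in place of $\rho_x$, gives the assertion for $S_{\min}$. The difference $\mathrm{Disc}-S_{\min}$ is analytic on positive definite states, and it has a closed form of width $0$ near every point of a dense open set. So the assertion holds for the discord as well.
\end{proof}

Finally, consider the \textbf{entanglement cost} $E_{\mathrm C}(\rho)=\lim_{l\to\infty}\EF(\rho^{\otimes l})/l$.

\begin{cor}\label{cost}
The function $x\mapsto E_{\mathrm C}(\rho_x)$ nowhere on $B$ has a closed form of width less than $8d-2$.
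\end{cor}
\begin{proof}
Vidal, D\"ur and Cirac \cite{vdc} proved that $E_{\mathrm C}=\EF$ for states supported on a subspace on which $\Tr_2$ is entanglement breaking. The state $\rho_x$ is supported on the span of the orthogonal vectors $a_{bj}\otimes e_{bj}$. There $\Tr_2$ measures in this basis and prepares the corresponding $a_{bj}$, so it is entanglement breaking. Hence $E_{\mathrm C}(\rho_x)=f(x)$, and Lemma \ref{basic} and Proposition \ref{ranktwo} apply.
\end{proof}

\begin{thebibliography}{99}
\bibitem{adh} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic differential algebra and model theory of transseries}, Princeton University Press, 2017.
\bibitem{ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.
\bibitem{bdsw} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, W. K. Wootters, Mixed-state entanglement and quantum error correction, Phys. Rev. A 54 (1996), 3824--3851.
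\bibitem{by} I. Ben Yaacov, Tensor products of valued fields, Bull. Lond. Math. Soc. 47 (2015), 42--46.
\bibitem{blw} V. Blakaj, M. M. Wolf, Transcendental properties of entropy-constrained sets, Ann. Henri Poincar\'e 24 (2023), 349--362.
\bibitem{dm} L. van den Dries, C. Miller, On the real exponential field with restricted analytic functions, Israel J. Math. 85 (1994), 19--56.
\bibitem{ga} D. Girolami, G. Adesso, Quantum discord for general two-qubit states: analytical progress, Phys. Rev. A 83 (2011), 052108.
\bibitem{hv} L. Henderson, V. Vedral, Classical, quantum and total correlations, J. Phys. A 34 (2001), 6899--6905.
\bibitem{hu} Y. Huang, Computing quantum discord is NP-complete, New J. Phys. 16 (2014), 033027.
\bibitem{jw} G. O. Jones, A. J. Wilkie, Locally polynomially bounded structures, Bull. Lond. Math. Soc. 40 (2008), 239--248.
\bibitem{kw} M. Koashi, A. Winter, Monogamy of quantum entanglement and other correlations, Phys. Rev. A 69 (2004), 022309.
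\bibitem{luo} S. Luo, Quantum discord for two-qubit systems, Phys. Rev. A 77 (2008), 042303.
\bibitem{ni} M. A. Nielsen, Continuity bounds for entanglement, Phys. Rev. A 61 (2000), 064301.
\bibitem{oz} H. Ollivier, W. H. Zurek, Quantum discord: a measure of the quantumness of correlations, Phys. Rev. Lett. 88 (2001), 017901.
\bibitem{osb} T. J. Osborne, Entanglement for rank-2 mixed states, Phys. Rev. A 72 (2005), 022309.
\bibitem{ost} A. Ostrowski, \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen, Math. Z. 8 (1920), 241--298.
\bibitem{po} J. Poineau, Les espaces de Berkovich sont ang\'eliques, Bull. Soc. Math. France 141 (2013), 267--297.
\bibitem{ro1} M. Rosenlicht, On the explicit solvability of certain transcendental equations, Publ. Math. IH\'ES 36 (1969), 15--22.
\bibitem{ro2} M. Rosenlicht, On Liouville's theory of elementary functions, Pacific J. Math. 65 (1976), 485--492.
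\bibitem{si} M. F. Singer, Algebraic relations among solutions of linear differential equations, Trans. Amer. Math. Soc. 295 (1986), 753--763.
\bibitem{tv} B. M. Terhal, K. G. H. Vollbrecht, Entanglement of formation for isotropic states, Phys. Rev. Lett. 85 (2000), 2625--2628.
\bibitem{vdc} G. Vidal, W. D\"ur, J. I. Cirac, Entanglement cost of bipartite mixed states, Phys. Rev. Lett. 89 (2002), 027901.
\bibitem{vw} K. G. H. Vollbrecht, R. F. Werner, Entanglement measures under symmetry, Phys. Rev. A 64 (2001), 062307.
\bibitem{wi} A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, J. Amer. Math. Soc. 9 (1996), 1051--1094.
\bibitem{wo} W. K. Wootters, Entanglement of formation of an arbitrary state of two qubits, Phys. Rev. Lett. 80 (1998), 2245--2248.
\bibitem{st} \emph{No closed-form formula for Stiefel geodesics}, preprint, arXiv:2610.37568.
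\bibitem{ree} \emph{No Liouvillian formula for the relative entropy of entanglement of two qubits}, preprint, arXiv:2612.41314.
\end{thebibliography}

\end{document}
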